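\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}
\newtheorem{exa}[fed]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\sspan}{span}

\title{Surjective operators and frames of subspaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ruiz and Stojanoff gives weights for which the image of an orthonormal basis of subspaces under a surjective operator $T$ is a fusion frame, and describes the bounds and the excess of this frame. We obtain the whole theorem from one factorization of $T^*$ and one estimate, without using frames of vectors. We also show, by an argument with no estimates, that the assertion about the excess holds for all admissible weights. Two examples are included.
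\end{abstract}

\noindent{\bf Keywords:} fusion frames, frames of subspaces, reduced minimum modulus, excess.

\medskip
\noindent{\bf 2020 AMS Subject Classifications:} Primary 42C15, 47A05.

\section{Introduction}

Fix a separable Hilbert space $\cH$. A sequence $\{f_i\}_{i\in I}$ in $\cH$ is a {\sl frame} when $\sum_i|\langle f,f_i\rangle|^2$ is comparable to $\|f\|^2$, uniformly in $f\in\cH$. Casazza and Kutyniok \cite{CK} replaced the vectors by closed subspaces $W_i$ carrying weights $w_i>0$. The family $\cW_w=(w_i,W_i)_{i\in I}$ is a {\sl frame of subspaces}, or {\sl fusion frame} (FS for short), if there are constants $0<a\le b<\infty$ with
\begin{equation}\label{fs}
a\|f\|^2\le\sum_{i\in I}w_i^2\|P_{W_i}f\|^2\le b\|f\|^2
\qquad\text{for every } f\in\cH .
\end{equation}
An account of the theory can be found in \cite{survey}.

A bounded surjection maps an orthonormal basis to a frame, but the analogous statement for subspaces is false. The main theorem of Ruiz and Stojanoff \cite[Theorem 3.6]{RS} gives a sufficient condition under which it is true, together with the weights, the bounds and the excess of the resulting FS. Their proof has two parts. For the frame inequalities, they choose an orthonormal basis in each subspace, turn these bases into local frames, compute the optimal bounds of those frames, and invoke the local-to-global theorem of \cite{CK}. For the excess, they make a second estimate and construct an isomorphism $V$.

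The purpose of this note is to replace both parts by a single step. We write
\[
T^*=DC ,
\]
where $C$ is the analysis map of $\cW_w$ and $D$ is block diagonal. The hypothesis on the weights says that $D$ is bounded above and below. Taking norms in the factorization gives the frame bounds, and taking adjoints gives the excess. No bases are chosen and no theorem of frame theory is used.

The ingredients have the following sources. The operator $D$ is the adjoint of the map $V$ of \cite{RS}, which appears there only under an additional injectivity hypothesis and after the frame property has been established. The identity $P_ET^*=P_ET^*P_{\overline{T(E)}}$ was used by G\u{a}vru\c{t}a \cite{Gav} to treat invertible images of fusion frames. Summing two-sided estimates over the subspaces is also the mechanism behind the theorem of \cite{CK}.

The paper is arranged as follows. Section 2 fixes the notation and proves the one elementary lemma that we need. Section 3 contains the theorem and its proof. Section 4, on which that proof does not depend, removes the restrictions on the weights from the assertion about the excess. Section 5 contains the examples.

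\medskip
\noindent{\it Note}: Ruiz and Calder\'on \cite{RC} give a sufficient condition for the image of a fusion frame under a closed range operator to be a fusion frame sequence. I had access only to the abstract and part of the introduction of that paper. I therefore claim no priority for the direct estimate of the frame bounds taken by itself. The comparison made here is with \cite{RS}, which contains the only proof of the complete theorem that I know.

\section{Preliminaries and notations}

All Hilbert spaces are separable and $I$ is countable. Dimensions take values in $\{0,1,2,\dots,\infty\}$. We write $L(\cK,\cH)$ for the bounded operators from $\cK$ to $\cH$, $R(S)$ and $N(S)$ for the range and the nullspace of $S$, and $P_\cM$ for the orthogonal projection onto a closed subspace $\cM$. Recall that $N(S^*)=R(S)^\perp$, and that $S$ is onto if and only if $S^*$ is bounded below.

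\subsection*{Reduced minimum modulus}

For a nonzero $S\in L(\cK,\cH)$, put
\[
\gamma(S)=\inf\{\|Sx\| : x\in N(S)^\perp,\ \|x\|=1\}.
\]
If $S$ is onto, then $\gamma(S)>0$ by the open mapping theorem. The next fact is standard; we prove it to keep the argument self-contained.

\begin{lem}\label{lema}
If $\gamma(S)>0$, then $R(S)$ is closed and
\[
\gamma(S)\,\|g\|\le\|S^*g\|\le\|S\|\,\|g\|\qquad\text{for every } g\in R(S).
\]
\end{lem}

\begin{proof}
The range is closed because $S$ is bounded below on $N(S)^\perp$. Write $g=Sx$ with $x\in N(S)^\perp$. Then $\|g\|^2=\langle x,S^*g\rangle\le\gamma(S)^{-1}\|g\|\,\|S^*g\|$. The other inequality follows from $\|S^*\|=\|S\|$.
\end{proof}

\subsection*{Frames of subspaces}

An {\sl orthonormal basis of subspaces} (OBS) of $\cK$ is a sequence $\{E_i\}_{i\in I}$ of mutually orthogonal closed subspaces with dense span. We abbreviate $P_i=P_{E_i}$ and identify $x\in\cK$ with the sequence $(P_ix)_{i\in I}$.

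Let $\cW=\{W_i\}_{i\in I}$ be closed subspaces of $\cH$. For any sequence $g=(g_i)_{i\in I}$ of vectors we put $\|g\|^2=\sum_i\|g_i\|^2\in[0,\infty]$. The sequences with $g_i\in W_i$ and $\|g\|<\infty$ form the Hilbert space $\cK_\cW=\bigoplus_iW_i$. Given weights $w_i>0$, the {\sl analysis map} is
\[
Cf=(w_iP_{W_i}f)_{i\in I},\qquad f\in\cH ,
\]
so the middle term of Eq.~\eqref{fs} is $\|Cf\|^2$. When $\cW_w$ is a FS, we call $w$ {\sl admissible} for $\cW$ and denote the optimal constants in Eq.~\eqref{fs} by $A_{\cW_w}$ and $B_{\cW_w}$. In that case $C\in L(\cH,\cK_\cW)$ is bounded below. Its adjoint, the {\sl synthesis operator} $T_{\cW_w}g=\sum_iw_ig_i$, is therefore onto. The {\sl excess} of $\cW_w$ is $E(\cW_w)=\dim N(T_{\cW_w})$.

\section{Operators and frames}

\begin{teo}[Ruiz and Stojanoff]\label{main}
Let $\{E_i\}_{i\in I}$ be an OBS of $\cK$, let $T\in L(\cK,\cH)$ be onto, and suppose that each $W_i=T(E_i)$ is nonzero. Let $A,B>0$, and let $w_i>0$ satisfy
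\begin{equation}\label{pesos}
\frac{\|TP_i\|^2}{B}\le w_i^2\le\frac{\gamma(TP_i)^2}{A}
\qquad\text{for every } i\in I .
\end{equation}
Then:
\begin{enumerate}
\item Each $W_i$ is closed, and $\cW_w=(w_i,W_i)_{i\in I}$ is a FS for $\cH$.
\item $A_{\cW_w}\ge\gamma(T)^2/B$ and $B_{\cW_w}\le\|T\|^2/A$.
\item If $N(T)\cap E_i=\{0\}$ for every $i\in I$, then $E(\cW_w)=\dim N(T)$.
\end{enumerate}
\end{teo}

\begin{proof}
By Eq.~\eqref{pesos}, Lemma \ref{lema} applies to each $TP_i$, whose range is $W_i$. Thus $W_i$ is closed and, for every sequence $g$ with $g_i\in W_i$,
\begin{equation}\label{D}
Dg:=(w_i^{-1}P_iT^*g_i)_{i\in I}
\qquad\text{satisfies}\qquad
A\|g\|^2\le\|Dg\|^2\le B\|g\|^2 .
\end{equation}
Since $P_iT^*$ vanishes on $W_i^\perp$, we have $DCf=(P_iT^*f)_{i\in I}=T^*f$. Hence
\[
A\|Cf\|^2\le\|T^*f\|^2\le B\|Cf\|^2\qquad\text{for every } f\in\cH .
\]
As $\gamma(T)\|f\|\le\|T^*f\|\le\|T\|\,\|f\|$ by Lemma \ref{lema}, this proves 1 and 2.

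By Eq.~\eqref{D}, $D\in L(\cK_\cW,\cK)$ is bounded below, so its adjoint $D^*x=(w_i^{-1}TP_ix)_{i\in I}$ is onto. The hypothesis of 3 says that $D^*$ is also injective. Since $T=C^*D^*=T_{\cW_w}D^*$, the invertible operator $D^*$ maps $N(T)$ onto $N(T_{\cW_w})$, which proves 3.
\end{proof}

\begin{rem}
This is the full statement of \cite[Theorem 3.6]{RS}. That statement also assumes that $\gamma(TP_i)^2/\|TP_i\|^2\ge A/B$ for all $i$, which presupposes $W_i\ne\{0\}$, and that $w$ is bounded. Both conditions follow from Eq.~\eqref{pesos}. The sums in Eq.~\eqref{D} are taken in $[0,\infty]$, so we did not need to know beforehand that $Cf\in\cK_\cW$.
\end{rem}

\section{Admissible weights and excess}

If we apply the blocks of $D$ only to finitely supported sequences, their norms no longer matter. This leads to a description of the excess in which the weights do not appear.

\begin{fed}\rm
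Let $\cW=\{W_i\}_{i\in I}$ be closed subspaces of $\cH$. Denote by $\cF$ the vector space of finitely supported sequences $g$ with $g_i\in W_i$. Let $\cF_0$ consist of those $g\in\cF$ which have the form $(P_{W_i}f)_{i\in I}$ for some $f\in\cH$. We define
\[
d(\cW)=\dim\,\cF/\cF_0 .
\]
\end{fed}

\begin{teo}\label{exceso}
Let $\{E_i\}_{i\in I}$ be an OBS of $\cK$ and let $T\in L(\cK,\cH)$ be onto. If each $W_i=T(E_i)$ is closed, then
\[
\dim N(T)=d(\cW)+\sum_{i\in I}\dim\,(N(T)\cap E_i).
\]
\end{teo}

\begin{proof}
Suppose first that $N(T)\cap E_i=\{0\}$ for all $i$. Then $T|_{E_i}:E_i\to W_i$ is invertible, and so is its adjoint $P_iT^*|_{W_i}$. Therefore $Jg=\sum_iP_iT^*g_i$ maps $\cF$ onto the linear span of the $E_i$, which is dense in $\cK$. Since $P_iT^*f=P_iT^*P_{W_i}f$, we also have
\[
Jg=T^*f\iff g_i=P_{W_i}f\ \text{ for every } i\in I .
\]
Now $R(T^*)=N(T)^\perp$, because $T$ is onto. Hence the linear map $P_{N(T)}J$ has kernel $\cF_0$, and its range is dense in $N(T)$. A dense subspace is the whole space if its dimension is finite, so $d(\cW)=\dim N(T)$.

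In general, put $N_i=N(T)\cap E_i$, and let $T'$ be the restriction of $T$ to $\bigoplus_i(E_i\cap N_i^\perp)$. Then $T'$ is onto and maps $E_i\cap N_i^\perp$ bijectively onto $W_i$. Apply the first case to $T'$ and use $N(T)=N(T')\oplus\bigoplus_iN_i$.
\end{proof}

\begin{cor}\label{todos}
If $w$ is admissible for $\cW$, then $E(\cW_w)=d(\cW)$. In particular:
\begin{enumerate}
\item All admissible weights for $\cW$ give the same excess.
\item Under the hypotheses of Theorem \ref{exceso}, every admissible $w$ satisfies
\[
\dim N(T)=E(\cW_w)+\sum_{i\in I}\dim\,(N(T)\cap E_i),
\]
whether or not Eq.~\eqref{pesos} holds.
\end{enumerate}
\end{cor}

\begin{proof}
The copies of the $W_i$ form an OBS of $\cK_\cW$, and the surjection $T_{\cW_w}$ maps the $i$-th copy bijectively onto $W_i$. Apply Theorem \ref{exceso} to $T_{\cW_w}$.
\end{proof}

\begin{rem}
Item 1 is \cite[Theorem 6.8]{RS}, where it is derived from refinements of fusion frames and the Fredholm index. Another argument, based on deleting vectors from local frames, appears in \cite{AAA}. For frames of vectors, the relation between the excess and the kernel of the synthesis operator is treated in \cite{BCHL}.
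\end{rem}

\section{Examples}

Let $\{e_k\}_{k\ge1}$ be an orthonormal basis of $\cH$. Our first example, taken from \cite[Example 7.2]{RS}, is covered by Corollary \ref{todos} but not by Theorem \ref{main}.

\begin{exa}
Let $\{b_n\}_{n\ge1}$ be an orthonormal basis of $\cK$ and put $E_k=\sspan\{b_{2k-1},b_{2k}\}$. Define a surjection by $Tb_{2k-1}=e_k$ and $Tb_{2k}=(k+1)^{-1/2}e_{k+1}$. Then $W_k=\sspan\{e_k,e_{k+1}\}$, and the weights $w_k=1$ are admissible, with bounds $1$ and $2$. Since $\gamma(TP_k)/\|TP_k\|=(k+1)^{-1/2}$, no choice of $A$, $B$ and $w$ satisfies Eq.~\eqref{pesos}. Nevertheless, Corollary \ref{todos} gives $E(\cW_w)=\dim N(T)=\infty$ for every admissible $w$.
\end{exa}

The second example shows that surjectivity cannot be weakened to dense range in Corollary \ref{todos}.

\begin{exa}
Let $\{b_k\}_{k\ge0}$ be an orthonormal basis of $\cK$ and put $E_k=\sspan\{b_k\}$. Define $Tb_0=\sum_{k\ge1}e_k/k$ and $Tb_k=e_k/k$ for $k\ge1$. This operator is bounded and has dense range. It is injective, because $T(\sum_kx_kb_k)=0$ forces $x_k=-x_0$ for all $k\ge1$. With $w_k=1$, the subspaces $W_k=T(E_k)$ form a FS, consisting of the coordinate axes and one further line. Its excess is $1$, while $\dim N(T)=0$.
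\end{exa}

\end{document}
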